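\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\claim}[2]{\bigskip\noindent\textbf{Claim #1.} \textit{#2}\par\medskip\noindent}
\newcommand{\claimend}{\hfill$\diamond$\par}

\title{Facial parity edge-colorings of plane graphs with twelve colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A facial parity edge-coloring of a $2$-edge-connected plane graph gives distinct colors to edges that are consecutive on a face, and uses each color zero or an odd number of times on every face. The least number of colors in such a coloring of $G$ is the facial parity chromatic index, $\chi'_{fp}(G)$, introduced by Czap, Jendrol' and Kardo\v{s} (2011). The largest possible value of this index has remained undetermined: Lu\v{z}ar and \v{S}krekovski (2013) proved that it is at most $16$, and \v{S}torgel (2020) that it is at least $12$. In this paper, we close the gap by showing that $\chi'_{fp}(G)\leq12$ for every $2$-edge-connected plane graph $G$. On the way, we prove that every loopless plane graph has a facially proper $4$-edge-coloring in which two of the color classes are forests. We end with some questions for further work.
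\end{abstract}

\section{Introduction}

\subsection{Basic terminology}

Graphs are finite and may have loops and parallel edges; for undefined notions see~\cite{BonMur08}. The set of all edges joining two adjacent vertices is a \textit{bouquet}. A \textit{Shannon triangle} consists of three vertices and three bouquets, one for each pair. Its \textit{type} lists a $2$ for each even-sized bouquet, followed by a $1$ for each odd-sized one. An edge-coloring is \textit{odd} if every color that appears at a vertex appears there an odd number of times.

In a plane graph, a cycle \textit{encloses} the vertices in its bounded open region. A face bounded by a $2$-cycle is a \textit{digon}. Two distinct edges are \textit{face-adjacent} if they are consecutive on a facial walk; equivalently, they are next to each other in the cyclic order around a common endvertex, where they form a \textit{corner}. Thus an edge is face-adjacent to at most four others: at most two on each of its sides, and also at most two at each of its ends. An edge-coloring is \textit{facially proper} if face-adjacent edges have distinct colors. Under a partial coloring, an edge \textit{sees} the colors of the edges face-adjacent to it, and the remaining colors are \textit{available} for it.

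The \textit{medial graph} $M(G)$ has a vertex at the midpoint of each edge of $G$ and an arc across each corner. A cycle of $M(G)$ is a simple closed curve that meets $G$ only in midpoints of edges. It crosses an edge exactly when it arrives and leaves on different sides of that edge.

To \textit{contract} an induced subgraph $H$ of $G$ is to delete $E(H)$ and identify $V(H)$ to one vertex. The result is denoted by $G/H$, and it is loopless if $G$ is. If $G$ is plane and $H$ is connected, then $G/H$ inherits a plane embedding. Under such a contraction, and under deletion of vertices or edges, two surviving edges that were face-adjacent remain so. We use this fact without further mention.

\subsection{Facial parity edge-colorings and their index}

A \textit{facial parity edge-coloring} of a $2$-edge-connected plane graph $G$ is a facially proper edge-coloring under which every face is incident with zero or an odd number of edges of each color. The least number of colors in such a coloring is the \textit{facial parity chromatic index}, $\chi'_{fp}(G)$. The dual $G^*$ is loopless, and the facial walks of $G$ correspond to the cyclic orders around the vertices of $G^*$. Hence the facial parity edge-colorings of $G$ are precisely the facially proper odd edge-colorings of $G^*$.

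The notion is due to Czap, Jendrol' and Kardo\v{s}~\cite{CzaJenKar11}, who showed that $92$ colors always suffice. Together with Sot\'ak~\cite{CzaJenKarSot12}, they lowered the bound to $20$, and to $12$ and $9$ for $3$- and $4$-edge-connected graphs, respectively. The best general bound so far comes from~\cite{LuzSkr13}.

\begin{theorem}[Lu\v{z}ar and \v{S}krekovski, 2013]
\label{thm:16}
Every $2$-edge-connected plane graph $G$ satisfies $\chi'_{fp}(G)\leq16$.
\end{theorem}

Following~\cite{CzaJenKarSot12}, the proof has two phases. One first finds a suitable facially proper $4$-edge-coloring of $G^*$, and then splits each color class into four odd subgraphs in the manner of Pyber~\cite{Pyb91}. Lu\v{z}ar and \v{S}krekovski suggested that a more careful first phase might save one color per class.

As for lower bounds, two pentagons sharing a vertex need $10$ colors~\cite{Cza12}, and Czap and Jendrol'~\cite{CzaJen17} conjectured that no graph needs more. This was refuted in~\cite{Sto20}.

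\begin{theorem}[\v{S}torgel, 2020]
\label{thm:lower}
If a plane graph $G$ consists of two vertices joined by three internally disjoint paths whose lengths are divisible by $4$, then $\chi'_{fp}(G)=12$.
\end{theorem}

The duals of these graphs are Shannon triangles. The following result from~\cite{Pet18} shows that Shannon triangles are also the only obstacle to odd $4$-edge-colorability.

\begin{theorem}[Petru\v{s}evski, 2018]
\label{thm:odd4}
Apart from the Shannon triangles of types $(2,2,1)$ and $(2,2,2)$, every connected loopless graph has an odd $4$-edge-coloring whose fourth color class is a matching with at most two edges.
\end{theorem}

In this paper we determine the best possible general bound on $\chi'_{fp}$. Our main result, Theorem~\ref{thm:main} at the end of Section~4, states that it is $12$. We keep the two-phase scheme, but count the colors as $4+4+2+2$. Two classes of the first phase will be forests up to odd-sized bouquets, and the other two will avoid the exceptions in Theorem~\ref{thm:odd4}.

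Our argument shares some ingredients with the work of Petru\v{s}evski and \v{S}krekovski~\cite{PetSkr21} on the odd chromatic index of subdivisions of odd graphs. They take a graph apart along small cuts, glue together colorings of the contracted pieces, handle bouquets through their parity, and spend only two colors on a forest. Shannon triangles emerge among the basic pieces. Our first phase has a similar structure. Our cuts are the $2$- and $3$-cycles of $G^*$, that is, the $2$- and $3$-edge cuts of $G$, and troublesome Shannon triangles are contracted and colored separately. Splitting along $2$-edge cuts was also used in~\cite{LuzSkr13}. Precoloring the outer cycle and switching along Kempe chains are classical devices. The Four Color Theorem is not needed.

\medskip

Four sections follow. Section~2 gathers some standard facts. In Section~3 we construct colorings with two acyclic classes, and in Section~4 we eliminate the Shannon triangles and derive the main result. The last section lists some open questions.

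\section{Preliminaries}

A \textit{thickened forest} is obtained from a forest by replacing each edge with an odd-sized bouquet. For forests, the following goes back to~\cite{Pyb91}.

\begin{proposition}
\label{prop:forest}
Every thickened forest has an odd $2$-edge-coloring.
\end{proposition}

\begin{proof}
Root each nontrivial tree of the underlying forest at a leaf, and color the edge at the root arbitrarily. Moving away from the root, give the child edges of a vertex the color of its parent edge if their number is even, and the other color if it is odd. Then give each bouquet the color of the edge it replaces.
\end{proof}

The next observation lets us glue acyclic color classes.

\begin{proposition}
\label{prop:glue}
Let $G'$ arise from $G$ by contracting pairwise disjoint induced subgraphs, and let $Z$ be a cycle of $G$. Then either $Z$ lies in one of these subgraphs, or $E(Z)$ contains the edge set of a cycle of $G'$.
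\end{proposition}

\begin{proof}
The surviving edges of $Z$ form a subgraph of $G'$ with all degrees even.
\end{proof}

We need a theorem of Borodin~\cite{Bor77} and of Erd\H{o}s, Rubin and Taylor~\cite{ErdRubTay79}, together with an elementary complement for cycles.

\begin{theorem}
\label{thm:lists}
Let each vertex $v$ of a connected simple graph have a list of at least $d(v)$ colors. If some block of the graph is neither complete nor an odd cycle, then the graph has a proper vertex-coloring from the lists.
\end{theorem}

\begin{proposition}
\label{prop:cycle}
A cycle whose vertices have lists of size at least $2$ is properly colorable from the lists, unless it is odd and all lists equal the same $2$-set.
\end{proposition}

\begin{proof}
This is clear if all lists are equal. Otherwise some vertex $u$ has a color that is missing from the list of a neighbor $v$. Use it on $u$, and color greedily around the cycle, finishing at $v$.
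\end{proof}

A plane graph in which no cycle encloses a vertex is outerplanar. Recall also that a simple outerplanar graph of order at least $2$ has at least two vertices of degree at most $2$. We end the section with a related fact.

\begin{proposition}
\label{prop:ear}
Let $Z$ be a cycle of a plane graph such that $V(Z)$ induces a simple graph and $Z$ encloses no vertex. Then for every $e\in E(Z)$, the path $Z-e$ contains two face-adjacent edges.
\end{proposition}

\begin{proof}
Among $e$ and the chords inside $Z$, choose an edge whose ends are closest along $Z-e$. The subpath between these ends has an internal vertex. By planarity and the choice of the edge, no chord inside $Z$ meets this vertex. So its two edges on $Z$ form a corner.
\end{proof}

\section{Colorings with two acyclic classes}

Until the proof of Theorem~\ref{thm:main}, the color set is $\{1,2,3,4\}$. We call the colors $1,2$ \textit{free} and the colors $3,4$ \textit{sparse}. For a color $\gamma$, the other color of the same kind is denoted by $\bar\gamma$. A \textit{sparse cycle} is a cycle whose edges all have the same sparse color.

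A \textit{frame} $(G,B)$ is a loopless plane graph $G$, not necessarily connected, whose outer face is bounded by a cycle $B$ of length $2$ or $3$ such that no edge outside $B$ has both ends on $B$. The vertices and edges not on $B$ are \textit{inner}. A coloring of $E(B)$ is \textit{admissible} if at most two edges have free colors; it need not be proper. An \textit{extension} of it is a coloring of $E(G)$ that agrees with it on $B$ and gives distinct colors to any two face-adjacent edges that are not both on $B$. The extension is \textit{acyclic} if $G/B$ has no sparse cycle.

\begin{theorem}
\label{thm:frame}
For every frame $(G,B)$, each admissible coloring of $B$ has an acyclic extension in which no bouquet consisting of exactly two inner edges is monochromatic.
\end{theorem}

\begin{proof}
Consider a counterexample with the fewest inner vertices. It has at least one, since otherwise $G=B$. Call a frame \textit{smaller} if it has fewer inner vertices. We narrow down the structure of $G$ through six claims.

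\claim{1}{No cycle $C\neq B$ of length at most $3$ encloses a vertex.}
Otherwise choose such a cycle $C$ with minimal interior. No edge inside $C$ has both ends on $C$, because such an edge would split $C$ into two cycles of length at most $3$. Also, $C$ passes through an inner vertex, so at most one of its edges is on $B$.

Delete the vertices enclosed by $C$, and color the resulting smaller frame. There $C$ bounds a face, so its edges get distinct colors. This is an admissible coloring for the smaller frame formed by $C$ and its interior, and we extend it. The union of the two colorings is an extension for $(G,B)$, and it is acyclic by Proposition~\ref{prop:glue}. Every bouquet of inner edges of $G$ is a bouquet of inner edges in one of the two frames. So $G$ is not a counterexample.\claimend

\bigskip

Claim~1 has the following consequences. The edges of every inner bouquet can be ordered so that successive edges bound a digon. In particular, the requirement on bouquets of size two is now automatic, and it suffices to find any acyclic extension. Moreover, if an inner vertex is adjacent to all vertices of $B$, then it is the only inner vertex.

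We shall repeatedly use that an edge which is the only one of its color at an inner vertex lies on no sparse cycle of $G/B$.

\claim{2}{Every inner vertex has degree at least $3$.}
If $d_G(w)\leq2$, color the smaller frame $G-w$. Each edge at $w$ has at least two available colors, so these edges can be given distinct available colors.\claimend

\claim{3}{No inner vertex has three neighbors on $B$.}
Suppose that $B=xyz$ and $w$ is adjacent to $x,y,z$. Then $w$ is the only inner vertex, and two inner edges are face-adjacent precisely when they are consecutive around $w$. We color one or two of them with distinct sparse colors. The remaining edges will form intervals around $w$, each having at most one face-adjacency with a free-colored edge of $B$. Each such interval can be colored alternately with $1$ and $2$, which completes an acyclic extension.

If two edges of $B$ have free colors, we may assume that they are $xy$ and $xz$, and that $yz$ has color $3$. Give color $4$ to the $w$-$y$ edge on the face $wxy$, and color $3$ to the $w$-$x$ edge on the face $wxz$.

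Otherwise, name the vertices so that $xz$ and $yz$ have sparse colors, and some sparse color $\sigma$ occurs on neither $xy$ nor $yz$. (If all three edges are sparse, let $xy$ and $yz$ be two of the same color.) Give $\sigma$ to the $w$-$y$ edge on the face $wxy$.\claimend

\claim{4}{No two inner edges are parallel.}
Suppose that an inner vertex $w$ is joined to a vertex $x$ by the bouquet $e_1,\ldots,e_j$, in this order, with $j\geq2$.

Assume first that $x$ is inner, or that $x$ is the only neighbor of $w$ on $B$. Contracting the bouquet gives a smaller frame, which we color. Only $e_1$ and $e_j$ can see any colors, and each of them sees at most two. If a sparse color is available for one of them, say $e_j$, use it there. Then give $e_1$ a different available color, and color $e_2,\ldots,e_{j-1}$ alternately with the free colors, starting differently from $e_1$. If no sparse color is available, then both $e_1$ and $e_j$ see $3$ and $4$ on their outer sides, and we alternate $1$ and $2$ along the whole bouquet. Each sparse color is used at most once on the bouquet, so the extension is acyclic by Proposition~\ref{prop:glue}.

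By Claim~3, we are left with the case where $w$ has exactly two neighbors $x,y$ on $B$. Let $h$ be an $x$-$y$ edge of $B$, and let $h'$ be the other edge of $B$ at $y$. Denote their colors by $\gamma$ and $\beta$, respectively. By Claim~1, we may number the $w$-$y$ edges $e_{j+1},\ldots,e_k$ so that $e_1,\ldots,e_k$ are consecutive around $w$ and the edges $e_j,e_{j+1},h$ bound a face. We choose a sparse color $\sigma$ and color some edges as follows.
\begin{itemize}
\item[$(a)$] If $\gamma$ is free, take $\sigma\neq\beta$. Give $\sigma$ to $e_{j+1}$, and color $e_{j+2},\ldots,e_k$ alternately with the free colors so that $e_k$ does not get $\beta$.
\item[$(b)$] If $\gamma$ is sparse and $\beta\neq\bar\gamma$, take $\sigma=\bar\gamma$ and give it to $e_k$.
\item[$(c)$] If $\gamma$ is sparse and $\beta=\bar\gamma$, take $\sigma=\bar\gamma$, and color $e_{j+1},\ldots,e_k$ alternately with the free colors.
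\end{itemize}
In each case $e_k$ and $h'$ have distinct colors. Delete $h,e_{j+1},\ldots,e_{k-1}$ and contract the $w$-$x$ bouquet. This gives a smaller frame, whose outer cycle has $e_k$ in place of $h$. Its coloring is admissible, since only in $(c)$ is a sparse color replaced by a free one, and there $h'$ is sparse. Take an acyclic extension and return to $G$.

The edge $e_1$ sees at most two colors, so we can give it an available color other than $\sigma$. In case $(c)$, give $\sigma$ to $e_j$. In case $(a)$, if $e_1$ got a free color, give $\bar\sigma$ to $e_j$. In every case the edges still uncolored form an interval that has at most one face-adjacency with a free-colored edge. That edge can only be $h$ if we are in case $(a)$ and $e_1$ is sparse, and can only be $e_1$ otherwise. So the interval can be colored alternately with $1$ and $2$.

In $G/B$ the edges $e_1,\ldots,e_k$ form one bouquet, on which each sparse color is used at most once. By Proposition~\ref{prop:glue}, the extension is acyclic.\claimend

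\bigskip

Let $G^\circ=G-V(B)$. By Claim~4, this graph is simple.

\claim{5}{No cycle of $G^\circ$ encloses a vertex.}
Call $U\subseteq V(G^\circ)$ \textit{closed} if it contains every vertex enclosed by a cycle of $G[U]$. The set $V(G^\circ)$ is closed. Supposing that the claim fails, choose a minimal closed set $U$ such that some cycle of $H=G[U]$ encloses a vertex. If $p$ lies on the outer face of $H$, then $U\setminus\{p\}$ is closed as well. Consequently,
\begin{equation}
\label{eq:outer}
\text{a cycle of $H$ that encloses a vertex contains all outer vertices of $H$.}
\end{equation}
In particular, the outer vertices of $H$ lie in one $2$-connected block, so the outer face of $H$ is bounded by a cycle $C$, of length at least $3$.

We show that $H$ is $2$-connected. If not, there is a nonempty set $A$ of vertices enclosed by $C$ that has at most one neighbor outside $A$. The subgraph induced by $A$ and this neighbor misses a vertex of $C$, so it is outerplanar by~\eqref{eq:outer}. Then a vertex of $A$ has degree at most $2$ in $G$, contrary to Claim~2. Thus every bounded face of $H$ is bounded by a cycle, and it is a face of $G$ because $U$ is closed.

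Let $\Gamma$ be the simple graph on $E(H)$ given by face-adjacency in $G$. Each bounded face of $H$ gives a cycle of $\Gamma$. These cycles cover $\Gamma$, and the bounded faces of $H$ are connected through shared edges, so $\Gamma$ is connected. Take a vertex $v$ enclosed by $C$ and a face $f$ at $v$. The edges around $v$ and the edges around $f$ give two distinct cycles of $\Gamma$ with a common edge. They lie in one block, which is therefore not a cycle. To see that it is not complete, let $vu_1,vu_2$ be the edges of $f$ at $v$, and let $vu_3$ be a third edge at $v$. The other edge of $f$ at $u_1$ is disjoint from $vu_2$ or from $vu_3$.

Color the smaller frame $G/H$. Each edge of $H$ has at least as many available colors as its degree in $\Gamma$. By Theorem~\ref{thm:lists}, we obtain an extension for $(G,B)$. In view of Proposition~\ref{prop:glue}, it remains to deal with the sparse cycles of $H$.

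Let $Z$ be a monochromatic cycle of $H$ under any extension. We show that $Z=C$. By Proposition~\ref{prop:ear}, $Z$ encloses a vertex, so $V(C)\subseteq V(Z)$. If $Z\neq C$, then $Z$ has a subpath $P$ running inside $C$ and meeting $C$ only in its ends $p,q$. The path $Z-V(P)$ contains all other vertices of $C$ and cannot cross $P$. Hence $pq\in E(C)$. The cycle $P+pq$ misses a vertex of $C$, so by~\eqref{eq:outer} it encloses no vertex. Proposition~\ref{prop:ear} now gives two face-adjacent edges on $P$, a contradiction.

So we are done unless $C$ is a sparse cycle, say of color $4$. In that case pick $e\in E(C)$ and a color $\lambda\in\{1,2,3\}$ that $e$ does not see on its outer side. On its inner side $e$ sees at most two of the colors $1,2,3$. Permute these three colors on all edges inside $C$ so that $e$ does not see $\lambda$ at all, and recolor $e$ with $\lambda$. We still have an extension, and now $H$ has no monochromatic cycle.\claimend

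\claim{6}{No vertex of degree $2$ in $G^\circ$ lies on a cycle of $G^\circ$.}
Suppose that $w$ does, and take a cycle $F$ of $G^\circ$ through $w$ with minimal interior. By Claim~5, $F$ bounds a face of $G$. It has no chord outside either, since such a chord would create a cycle enclosing a vertex of $F$. Let $g_1,\ldots,g_\ell$ be the edges of $F$ in order, with $g_1$ and $g_\ell$ at $w$.

Color the smaller frame $G/F$. Each $g_i$ has at least two available colors, and any proper coloring of $F$ by available colors completes an acyclic extension. By Proposition~\ref{prop:cycle}, we may assume that all $g_i$ have the same $2$-set $L$ of available colors. By Claims~2--4, there are one or two edges from $w$ to $B$.

Suppose that there is one, $wx$. It sees at most two colors, so we can recolor it. Its former color becomes available for $g_1$, while nothing changes for $g_2$. By Proposition~\ref{prop:cycle}, $F$ can now be colored. The edge $wx$ is the only one of its color at $w$, so the extension is acyclic.

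Suppose that there are two, and let $g_1,wx,wy,g_\ell$ be the order around $w$. The colors $\alpha$ of $wx$ and $\beta$ of $wy$ are the two colors outside $L$, and $g_1$ sees $\beta$ at its other end. If some $\lambda\in L$ is available for $wx$, recolor $wx$ with $\lambda$ and give $\alpha$ to $g_1$. Then color $g_\ell,g_{\ell-1},\ldots,g_2$ alternately from $L$, starting with the color other than $\lambda$. Again $wx$ is the only edge of its color at $w$, and the extension is acyclic. The same argument applies to $wy$.

So both $wx$ and $wy$ see the two colors of $L$ at their ends on $B$. Interchange the colors of these two edges. They are parallel in $G/B$, so no sparse cycle arises. Three colors are now available for $g_1$, and Proposition~\ref{prop:cycle} applies.\claimend

\bigskip

By Claims~2--4, $G^\circ$ has no isolated vertex. By Claim~5 it is outerplanar, and then by Claim~6 each of its end-blocks is a single edge. Hence $G^\circ$ has two vertices $w,w'$ of degree $1$, and each of them has exactly two neighbors on $B$. As there is more than one inner vertex, $B$ is a triangle $xyz$. Let the neighbors of $w$ be $x$, $y$ and an inner vertex $u$. The triangle $wxy$ bounds a face.

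Let $a$ be the edge other than $xy$ that is next to $wx$ at $x$. Similarly, let $b$ be the edge other than $xy$ that is next to $wy$ at $y$. Since $w'$ is adjacent to $x$ or $y$, at least one of $a,b$ is an inner edge. Let $c$ and $d$ be the two edges next to $wu$ at $u$, where $c$ is on the same side of $wu$ as $wx$, and $d$ is on the same side as $wy$.

Let $\gamma$ be the color of $xy$. Change it to $\bar\gamma$, take an acyclic extension $\varphi$ for the smaller frame $G-w$, and then restore $\gamma$. In $G$, the only inner edges face-adjacent to $xy$ are the uncolored edges $wx$ and $wy$. If the three edges at $w$ can be given distinct available colors, we obtain an acyclic extension. So Proposition~\ref{prop:cycle} yields a color $\alpha\neq\gamma$ such that
\begin{equation}
\label{eq:stuck}
\varphi(a)=\varphi(b)=\alpha \qquad\text{and}\qquad \{\varphi(c),\varphi(d)\}=\{\alpha,\gamma\}.
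\end{equation}
In $G-w$ both $a$ and $b$ are face-adjacent to $xy$, and one of them is inner. Hence $\alpha\neq\bar\gamma$, so one of $\alpha,\gamma$ is free and the other is sparse.

We shall destroy~\eqref{eq:stuck} by a switch. Leaving $xy$ out of consideration, let a \textit{chain} be a component of the subgraph of $M(G)$ induced by the free-colored edges. Let a \textit{cluster} be a component of the subgraph of $G$ formed by the sparse-colored edges. We may interchange $1$ and $2$ on a chain that has no edge of $B$, and we may interchange $3$ and $4$ on a cluster that has no edge of $B$. Neither switch creates a conflict between face-adjacent edges. Neither creates a sparse cycle of $G/B$, because the edges of such a cycle form a path or a cycle of $G$ and so lie in one cluster. Therefore~\eqref{eq:stuck}, for a suitable $\alpha$, must hold after any such switch.

\smallskip

Suppose first that $\gamma$ is free. Then $a$ and $b$ are sparse, and at most one of $xz,yz$ is free. Let $g\in\{c,d\}$ have color $\gamma$. Switching the chain of $g$ would destroy~\eqref{eq:stuck}, so this chain contains an edge of $B$, which by symmetry is $yz$. Take a path from $g$ to $yz$ in the chain. Close it to a cycle of $M(G)$ by passing through the outer corner at $y$ to $xy$, and then through $wy$ and $wu$ back to $g$. This curve crosses $yz$ and $xy$ and meets no sparse edge. So it separates $y$ from $x$ and $z$, and the cluster of $b$ contains neither $x$ nor $z$. Switching this cluster changes the color of $b$ but not that of $a$, a contradiction.

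\smallskip

Suppose now that $\gamma$ is sparse. By symmetry, assume that $a,b,c$ have the free color $\alpha$ and $d$ has color $\gamma$. Switching the cluster of $d$ would destroy~\eqref{eq:stuck}, so this cluster contains $xz$ or $yz$. It follows that at most one chain contains an edge of $B$. Hence $a,b,c$ lie in one chain, as otherwise a switch would change some but not all of their colors.

Take a path from $c$ to $b$ in this chain, and close it through $wy$ and $wu$ to a cycle of $M(G)$. This curve stays in the closed disc bounded by $B$, so $x,y,z$ lie outside it. It avoids $wx$ and crosses $wu$, so $w$ lies outside and $u$ lies inside. Since the curve meets no sparse edge, the cluster of $d$ cannot reach $B$. This final contradiction proves the theorem.
\end{proof}

Any loopless plane graph becomes a frame when a disjoint $2$-cycle is drawn around it. This gives the following.

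\begin{corollary}
\label{cor:twoforests}
Every loopless plane graph has a facially proper $4$-edge-coloring in which two of the color classes are forests.
\end{corollary}

There is little room in Corollary~\ref{cor:twoforests}. Replace every edge of a triangulation of order $n$ by a digon. The $2n-4$ triangular faces become edge-disjoint, and each needs a sparse edge, whereas two forests have at most $2n-2$ edges in total. So we cannot count on repairing Shannon triangles afterwards by adding edges to the forests. In the next section we reserve room for them beforehand.

\section{Elimination of Shannon triangles}

A set $X$ of three vertices in a loopless plane graph $G$ is a \textit{heavy triple} if $G[X]$ is a Shannon triangle in which at least two bouquets have size at least $3$. A color is \textit{even} on a bouquet if it occurs there a positive even number of times. We say that a coloring is \textit{good on $X$} if the following hold for the three bouquets of $G[X]$:
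\begin{itemize}
\item[$(G1)$] each sparse color occurs on at most two bouquets, and is even on none;
\item[$(G2)$] each free color occurs on at least two bouquets, and is even on at most one.
\end{itemize}

We describe the coloring of a bouquet by a \textit{word}, meaning a sequence of colors in which successive terms differ. Changing the length in steps of four, as in the next proof, is a device from~\cite{LuzSkr13}.

\begin{lemma}
\label{lem:words}
Let $t$ be a free color and $\sigma$ a sparse color.
\begin{itemize}
\item[$(i)$] For $\ell\geq1$, there is a word of length $\ell$ over $\{t,\bar t,\sigma\}$ that begins with a prescribed member of $\{t,\sigma\}$ and ends in $\{t,\sigma\}$. No color is even in it, except possibly $t$ when $\ell$ is even. If $\ell\geq3$, it contains both free colors.
\item[$(ii)$] For $\ell\geq2$ and any $2$-sets $L,L'$ of colors, there is a word of length $\ell$ that begins in $L$ and ends in $L'$. No color is even in it, except possibly $t$ when $\ell$ is odd. If $\ell\geq3$, it contains $t$. Unless $L=L'=\{3,4\}$, it contains a free color, and both of them if $\ell\geq3$.
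\item[$(iii)$] For $\ell\geq2$ with $\ell\neq5$, there is a word of length $\ell$ with distinct ends and no even color. If $\ell\geq3$, it contains at least three colors.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing two successive terms $pq$ by $pqpqpq$ adds $4$ to the length. It preserves the ends, the set of colors and all parities. So it suffices to list short words.

For $(i)$, the case $\ell=1$ is trivial. For $2\leq\ell\leq6$, use the following words and their reverses:
$$t\sigma,\qquad t\bar t\sigma,\qquad t\bar tt\sigma,\qquad t\bar tt\sigma t,\qquad \sigma t\sigma\bar t\sigma,\qquad t\sigma\bar t\sigma t\sigma.$$

For $(ii)$, choose distinct $p\in L$ and $q\in L'$, with one of them free unless $L=L'=\{3,4\}$. Name the other two colors $r,s$ so that $r=t$ if possible, and failing that, $r=\bar t$ if possible. For $\ell=2,3,4,6$, use $pq$, $prq$, $prsq$, $prpspq$. For $\ell=5$, use $prpsq$, $prqsq$ or $prsrq$, according as $t$ equals $p$, $q$ or $r$.

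For $(iii)$, start from the words $12$, $123$, $1234$, $121314$ and $123123123$, lengthening only the last four.
\end{proof}

We call a word from part $(i)$ a \textit{$\{t,\sigma\}$-word}, and a word from part $(ii)$ a \textit{closing word}. A \textit{pairing} is a partition of the colors into $\{t_1,\sigma_1\}$ and $\{t_2,\sigma_2\}$, with $t_1,t_2$ free. Any two distinct colors are separated by some pairing.

For a heavy triple $X$, let $D_X$ be the closed disc bounded by the outer cycle of $G[X]$.

\begin{lemma}
\label{lem:triple}
Let $X$ be a heavy triple, and let the edges outside $D_X$ be colored arbitrarily. Then $G[X]$ has a coloring that is good on $X$ and has the following properties. The edges of each bounded face of $G[X]$ get distinct colors, and no outer edge of $G[X]$ sees its own color on its outer side in $G$.
\end{lemma}

\begin{proof}
The graph $G[X]$ has two triangular faces $\Delta_1,\Delta_2$, and its other faces are digons. The edges of each bouquet are linearly ordered from $\Delta_1$ to $\Delta_2$, and we read words in this direction unless stated otherwise. Coloring the bouquets by words takes care of the digons. A color is \textit{permitted} for an outer edge if the edge does not see it on its outer side at the moment of being colored. There are always at least two permitted colors. We name the bouquets $P,Q,R$ and distinguish three cases.

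\medskip

\noindent\textit{Case 1: The outer face is a triangle, say $\Delta_1$.} Let $R$ be a smallest even-sized bouquet if there is one, and a largest bouquet otherwise. Let $|P|\leq|Q|$. Then $|R|\geq2$, $|Q|\geq3$ and $|P|\neq2$.

Give the first edges of $P$ and $Q$, in turn, distinct permitted colors. Take a pairing in which these colors belong to $\{t_1,\sigma_1\}$ and $\{t_2,\sigma_2\}$, respectively. Complete $P$ to a $\{t_1,\sigma_1\}$-word and $Q$ to a $\{t_2,\sigma_2\}$-word. Their last colors differ; let $L'$ consist of the other two colors. Let $L$ consist of two colors permitted for the first edge of $R$. Color $R$ by a closing word for $L,L'$, where $t$ is chosen different from the first color of $P$.

Condition $(G1)$ holds because $\sigma_1$ misses $Q$ and $\sigma_2$ misses $P$. If $|R|$ is even, then only $t_1$ on $P$ and $t_2$ on $Q$ can be even. If $|R|$ is odd, then so are $|P|$ and $|Q|$, and only $t$ on $R$ can be even. Both free colors occur on $Q$, and also on $P$ if $|P|\geq3$. If $|P|=1$, then $|R|\geq3$. In that case either the color of $P$ is $\bar t$ and $R$ contains $t$, or the color of $P$ is sparse, so that $L'\neq\{3,4\}$ and $R$ contains both free colors. Thus $(G2)$ holds.

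\medskip

In the remaining cases the outer face is a digon, formed by two successive edges of a bouquet $P$. We begin by giving these two edges distinct permitted colors.

\medskip

\noindent\textit{Case 2: The outer face is a digon and $|P|\neq5$.} Color $P$ by a word from Lemma~\ref{lem:words}$(iii)$, with the colors permuted to agree with the two outer edges. If $|P|\geq3$, we can choose the permutation so that $P$ contains both free colors, or else uses exactly $3$, $4$ and one free color.

Take a pairing that separates the two end colors of $P$, and name the triangles so that the end on $\Delta_i$ has its color in $\{t_i,\sigma_i\}$. If $|P|\geq3$ and $P$ misses a free color, let $t_1$ be the missing color and let $\sigma_1$ be a sparse end color of $P$. This choice does separate the ends.

Let $|Q|\leq|R|$, so $|R|\geq3$. Color $Q$ by a $\{t_1,\sigma_1\}$-word that begins on $\Delta_1$ with a color different from that of $P$ there. Color $R$, reading from $\Delta_2$, by a $\{t_2,\sigma_2\}$-word that begins with a color different from that of $P$ there. Each triangular face gets three distinct colors. As before $(G1)$ holds, and only $t_1$ on $Q$ and $t_2$ on $R$ can be even. Both free colors occur on $R$, and also on $Q$ if $|Q|\geq3$. Otherwise $|P|\geq3$, and either $P$ contains both free colors, or $P$ contains $t_2$ and $Q$ begins with $t_1$. Thus $(G2)$ holds.

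\medskip

\noindent\textit{Case 3: The outer face is a digon and $|P|=5$.} We color $P$ by a word of the form $pqprp$ with $p,q,r$ distinct, so no color is even on $P$. The outer edges determine $p$ and one of $q,r$, and the third color is ours to choose. Of the other two bouquets, let $R$ be a smallest even-sized one if there is one, and a largest one otherwise. Then $|R|\geq2$, $|Q|\neq2$, and $|Q|$ is odd whenever $|R|$ is. We shall color $Q$ with both ends different from $p$. After that, $R$ gets a closing word, where $L$ and $L'$ consist of the colors not yet used on $\Delta_1$ and $\Delta_2$.

Suppose that an outer edge has a free color. Choose the third color so that $P$ uses $1$, $2$ and one sparse color $\sigma_1$, and take a pairing with $p\in\{t_1,\sigma_1\}$. Color $Q$ by a $\{t_2,\sigma_2\}$-word beginning with $t_2$, and use $t=t_1$ for $R$. Then $(G1)$ holds, and at most one of $Q,R$ has an even color. If $|Q|\geq3$, both free colors occur on $P$ and on $Q$. If $|Q|=1$, then $t_2$ occurs on $P$ and $Q$, and $t_1$ occurs on $P$ and $R$. Thus $(G2)$ holds.

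Suppose finally that the outer edges have the colors $3$ and $4$. Then $p$ is sparse, so $L\neq\{3,4\}$. Color $Q$ alternately with $1$ and $2$. If $|R|$ is odd, let $t$ be a free color that is not even on $Q$, which exists because $|Q|$ is odd. Then no color is even on both $Q$ and $R$. One of $Q,R$ has size at least $3$ and contains both free colors, and the other contains some free color $t'$. Let the third color of $P$ be the free color other than $t'$. This gives $(G2)$, and $(G1)$ holds because $Q$ has no sparse color.
\end{proof}

We now glue these colorings to the ones from Section~3.

\begin{proposition}
\label{prop:family}
Let $(G,B)$ be a frame, and let $\mathcal{X}$ be a family of pairwise disjoint heavy triples of inner vertices. Each admissible coloring of $B$ has an extension such that:
\begin{itemize}
\item[$(i)$] it is good on every $X\in\mathcal{X}$;
\item[$(ii)$] every sparse cycle of $G/B$ is a $2$-cycle of $G[X]$ for some $X\in\mathcal{X}$;
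\item[$(iii)$] no bouquet of exactly two inner edges with both ends outside $\bigcup\mathcal{X}$ is monochromatic.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on the number of inner vertices. The discs $D_X$ have disjoint boundaries, so any two are nested or disjoint. Let $\mathcal{X}_0$ consist of the triples whose discs are maximal. For each $X\in\mathcal{X}_0$, delete the vertices inside the bounded faces of $G[X]$ and contract $G[X]$. Color the resulting frame $(G_0,B)$ by Theorem~\ref{thm:frame}. This colors all edges of $G$ outside the discs. Next, color $G[X]$ by Lemma~\ref{lem:triple} for each $X\in\mathcal{X}_0$.

Let $C$ be the boundary of a bounded face of $G[X]$, where $X\in\mathcal{X}_0$. The cycle $C$ and its interior form a frame $(G_C,C)$ with fewer inner vertices. The edges of $C$ have distinct colors, so its coloring is admissible. Each triple of $\mathcal{X}\setminus\mathcal{X}_0$ consists of inner vertices of exactly one such frame. Apply the induction hypothesis to each $(G_C,C)$ and the triples inside it. We obtain an extension for $(G,B)$ that satisfies $(i)$.

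A bouquet as in $(iii)$ is a bouquet of inner edges of $G_0$ or of some $G_C$, so $(iii)$ holds. Finally, let $Z$ be a sparse cycle of $G/B$. As $G_0/B$ has none, Proposition~\ref{prop:glue} places $Z$ in a disc $D_X$ with $X\in\mathcal{X}_0$. If $Z$ uses an inner edge of some $G_C$, then $E(Z)$ contains a cycle of $G_C/C$. By induction, that cycle is a $2$-cycle within a triple, and so it equals $Z$. Otherwise $Z\subseteq G[X]$, and $Z$ is a $2$-cycle by $(G1)$. This proves $(ii)$.
\end{proof}

\begin{corollary}
\label{cor:firstphase}
Every loopless plane graph has a facially proper $4$-edge-coloring such that the color classes $3$ and $4$ are thickened forests, and no component of the color class $1$ or $2$ is a Shannon triangle of type $(2,2,1)$ or $(2,2,2)$.
\end{corollary}

\begin{proof}
Let $\mathcal{X}$ be a maximal family of pairwise disjoint heavy triples. Draw a disjoint $2$-cycle around the graph, color it arbitrarily, and apply Proposition~\ref{prop:family}. By $(ii)$, a sparse class has no cycle of length at least $3$, and its parallel edges lie within members of $\mathcal{X}$. By $(G1)$ its bouquets are odd-sized, so it is a thickened forest.

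Suppose that a component of a free class is a Shannon triangle with at least two even-sized bouquets, and let $Y$ be its vertex set. By $(G2)$, each $X\in\mathcal{X}$ lies within one component of this class. So if $Y$ meets some $X\in\mathcal{X}$, then $Y=X$, which contradicts the second part of $(G2)$.

Hence $Y$ is disjoint from $\bigcup\mathcal{X}$. Two of the bouquets of the whole graph on $Y$ contain two edges of the same color, so by $(iii)$ both have size at least $3$. Then $Y$ is a heavy triple, contrary to the maximality of $\mathcal{X}$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}
\label{thm:main}
Every $2$-edge-connected plane graph $G$ satisfies
$$\chi'_{fp}(G)\leq12,$$
and this bound is best possible. Moreover, the coloring can be chosen so that two of the twelve colors each occur at most once on every face.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:firstphase} to the loopless plane graph $G^*$, and recolor its four classes from disjoint palettes. By Theorem~\ref{thm:odd4}, applied to each component, the classes $1$ and $2$ have odd $4$-edge-colorings in which the fourth color forms a matching. By Proposition~\ref{prop:forest}, the classes $3$ and $4$ have odd $2$-edge-colorings.

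The result is an odd edge-coloring of $G^*$ with at most $4+4+2+2=12$ colors. It refines a facially proper coloring, so it is facially proper. It therefore corresponds to a facial parity edge-coloring of $G$, in which the two matchings give the two special colors. The bound is attained by the graphs of Theorem~\ref{thm:lower}.
\end{proof}

\section{Further work}

Theorem~\ref{thm:main} determines the maximum of the facial parity chromatic index, but not the graphs that attain it. Our coloring uses each of its two special colors on at most two edges per component of a free class. So the bound $10$ proposed in~\cite{CzaJen17} may fail only in special circumstances.

\begin{question}
Does every $2$-edge-connected plane graph $G$ with $\chi'_{fp}(G)>10$ have a Shannon triangle as its dual?
\end{question}

The graphs of Theorem~\ref{thm:lower} have many $2$-edge cuts, and we do not know whether twelve colors are ever needed without such cuts.

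\begin{question}
What is the maximum of $\chi'_{fp}(G)$ over all $3$-edge-connected plane graphs $G$?
\end{question}

It is remarked in~\cite{LuzSkr13} that the bound $16$ carries over to other surfaces, provided that no face is adjacent to itself. Our first phase uses planarity throughout, and the count after Corollary~\ref{cor:twoforests} shows that two forests cannot suffice on surfaces of large genus.

\begin{question}
Do twelve colors suffice for a facial parity edge-coloring of every graph that is cellularly embedded in a surface and has a loopless dual?
\end{question}

\end{document}
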